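\documentclass[oneside,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[shortlabels]{enumitem}
\allowdisplaybreaks
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{question}[definition]{Question}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}
\def\HH{\mathcal{H}}
\def\KK{\mathcal{K}}
\def\BB{\mathcal{B}}
\def\FFF{\mathsf{F}}
\def\Bo{\mathfrak{B}}
\def\Ao{\mathfrak{A}}
\def\NN{\mathbb{N}}
\def\LLL{\mathrm{L}}
\def\one{\mathbf{1}}
\def\eps{\epsilon}
\def\ve{\varepsilon}

\begin{document}
\title[Maharam structure of complete Boolean algebras of factors]{Maharam structure of complete Boolean algebras of factors and the failure of classicality beyond type I}
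\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Boolean algebras that occur as complete Boolean algebras of factors on a separable Hilbert space are shown to be exactly the separable Maharam algebras. Each of them is realized by injective factors of type $\mathrm{III}_1$. Factorizable operators are shown to live on the part of the algebra that carries a measure. With Talagrand's solution of Maharam's problem, this yields a complete Boolean algebra of factors that carries no non-zero measure and whose only factorizable operators are scalars. Thus completeness, which forces a Fock structure in type I, does not force classicality in general.
\end{abstract}

\keywords{Factorization; completeness; type III factor; factorizable operator; Maharam algebra; measure algebra; subspace lattice; second quantization.}
\subjclass[2020]{Primary: 46L10, 28A60. Secondary: 46L53, 47A15.}
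\maketitle

\section{Introduction}

\subsection{Motivation, aims, related literature}
Araki and Woods \cite{AW} took up complete Boolean algebras of factors, or complete factorizations, as a model for the lattices of local algebras of quantum theory. The local algebras of physical interest are mostly not of type I. The structure theory of \cite{AW} was confined to type I as a first step; see also the account in \cite[Introduction]{Ts}. That step is now finished. Vidmar \cite{V} proved the conjecture of Araki and Woods that a complete type I factorization of a separable Hilbert space has a total set of factorizable vectors, and is therefore a Fock factorization. The commutative counterpart, a problem of Feldman \cite{Fe}, had been settled by Tsirelson \cite{Ts}.

In both theorems completeness implies classicality. A Boolean algebra that was given abstractly turns out to be a measure algebra, and the whole structure is generated by its multiplicative objects. The non-classical type I factorizations and noises, from those of Powers \cite{Po} and of Tsirelson and Vershik \cite{TV} to the recent ones of Floricel \cite{Fl}, are accordingly all incomplete.

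In this paper we drop the restriction on the type, and ask two questions. Which Boolean algebras occur as complete factorizations? Does completeness still imply classicality? Complete factorizations that are not of type I do exist \cite[p.~183]{AW}, but all the examples known to us are indexed by measure algebras. Complete Boolean algebras of projections on a separable Hilbert space are also measure algebras, even if the projections are only bounded idempotents \cite{Ba}.

The first question leads to von Neumann's problem of characterizing measure algebras. Maharam \cite{Ma} isolated the algebras that carry a strictly positive continuous \emph{sub}measure, and asked whether they all carry a strictly positive measure. Sixty years later Talagrand \cite{Ta} showed that they do not. We prove that complete factorizations describe Maharam's class exactly, and we deduce that the answer to the second question is negative.

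Several ideas are borrowed. We pass from subspaces to factors by Araki's second quantization \cite{Ar1}. Its use with non-orthogonal subspaces to produce type III factors goes back to \cite{Ar2}, and appears in the theory of product systems in \cite{IS}. For the atomic Boolean lattices of subspaces see \cite{ALL}. The basic step of our construction is a continuous, infinite version of secret sharing for a monotone access structure \cite{BL}. The random sparse joins of Section~\ref{sec:black} are adapted from Tsirelson's solution of Feldman's problem, which is also used in \cite[Subsection~5.1]{V}. Lemma~\ref{lem:uniform} is a multiplicative relative of known results on $\LLL^0$-valued measures, cf.\ \cite{KPR}.

\subsection{Outline of main results}
Precise definitions are given in Section~\ref{sec:setting}. Our main result, Theorem~\ref{thm:main}, states that the following conditions on a Boolean algebra $\Bo$ are equivalent.
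\begin{enumerate}[(a)]
\item $\Bo$ is isomorphic to a complete factorization of a separable Hilbert space.
\item $\Bo$ is a separable Maharam algebra.
\item $\Bo$ is isomorphic to a complete Boolean lattice of closed subspaces of a separable Hilbert space.
\item $\Bo$ is isomorphic to a complete factorization of a separable Hilbert space in which every member other than $0$ and $1$ is an injective factor of type $\mathrm{III}_1$.
\end{enumerate}
By \cite{V}, the algebras that occur in type I are the separable measure algebras. So the gap between type I and general factors is precisely the gap between measures and continuous submeasures.

Outside type I there are no factorizable vectors. Their place is taken by the factorizable operators: those that can be written, for every member $x$ of the factorization, as the product of an element of $x$ and an element of $x'$. Theorem~\ref{thm:black} shows that these operators all belong to the largest member below which the factorization is a measure algebra. Corollary~\ref{cor:black} then asserts that
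\begin{quote}
there is a complete atomless factorization of a separable Hilbert space, whose non-trivial members are injective factors of type $\mathrm{III}_1$, which carries no non-zero measure and has no factorizable operators except the scalars.
\end{quote}

The heart of the paper is (b) $\Rightarrow$ (c). We start from subspaces that depend continuously and monotonically on $u\in\Bo$ but respect neither joins nor meets. We then repair joins and meets alternately, each time enlarging the Hilbert space and perturbing the subspaces slightly. The repairs use vectors of uncontrolled norm, and the difficulty is to keep the later perturbations from destroying them.

\subsection{Article structure}
Section~\ref{sec:setting} introduces factorizable operators and recalls the facts on Maharam algebras that we use. Section~\ref{sec:nets} constructs the subspace lattices. Section~\ref{sec:char} proves the characterization, and Section~\ref{sec:black} treats classicality.

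\subsection{General notation, conventions}
All Hilbert spaces are separable. Those on which factors act are complex and non-zero, while those of Section~\ref{sec:nets} are real. We write $\BB(\HH)$ for the bounded operators on $\HH$, $\one$ for the identity, and $[G]$ for the orthogonal projection onto a closed subspace $G$. The symbol $\lor$ denotes the generated von Neumann algebra, or the closed linear span, according to context. We write $X\propto Y$ if $X$ is a non-zero scalar multiple of $Y$.

Boolean algebras have $0\neq1$. In a Boolean algebra $\Bo$, $x'$ is the complement of $x$, $x\setminus y:=x\land y'$, $x\triangle y$ is the symmetric difference, and $\Bo_x:=\{y\in\Bo:y\le x\}$. A measure is finite, nonnegative and countably additive, unless stated otherwise.

\section{Complete factorizations, their factorizable operators and Maharam algebras}\label{sec:setting}

\subsection{Factorizations and factorizable operators}
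We use the terminology of \cite{V}.

\begin{definition}
A factorization of $\HH$ is a non-empty family $\FFF$ of factors on $\HH$ that is closed under commutants, intersections and finite joins, and is distributive as a lattice. It is complete if it is closed under arbitrary joins.
\end{definition}

A factorization is a Boolean algebra, with $0=\mathbb{C}\one$, $1=\BB(\HH)$ and the commutant as complement. If it is complete, then it is a complete Boolean algebra, whose joins and meets are those of von Neumann algebras.

\begin{definition}
A non-zero $A\in\BB(\HH)$ is factorizable for $\FFF$ if for every $x\in\FFF$ there are $X\in x$ and $X'\in x'$ with $A=XX'$. We call $\FFF$ classical if its factorizable operators generate $\BB(\HH)$ as a von Neumann algebra. We call it black if they are all scalars and $\dim\HH>1$.
\end{definition}

\begin{example}
A vector $\xi\ne0$ is factorizable in the sense of \cite[Subsection~2.3]{V} iff the operator $\vert\xi\rangle\langle\xi\vert$ is factorizable. If $\xi$ and $\eta$ are factorizable vectors, then $\vert\xi\rangle\langle\eta\vert$ is a factorizable operator. Hence \cite[Theorem~6.2]{V} implies that complete type I factorizations are classical. In a continuous Fock factorization the Weyl operators are factorizable as well.
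\end{example}

In general $x\lor x'$ is not a spatial tensor product, so the next lemma needs an argument. Its first part goes back to Murray and von Neumann \cite{MvN}.

\begin{lemma}\label{lem:components}
Let $A$ be factorizable. For each $x\in\FFF$, the element $X\in x$ in a decomposition $A=XX'$ is unique up to a non-zero scalar; we denote it by $A_x$. If $x\land y=0$, then $A_{x\lor y}\propto A_xA_y$. If $A$ is a unitary, respectively a projection, then the $A_x$ can be chosen to be unitaries, respectively projections.
\end{lemma}

\begin{proof}
Let $0\ne X\in x$. Some non-zero spectral projection $e$ of $X^*X$ has the form $e=LX$ with $L\in x$. Since $x$ is a factor, there are partial isometries $V_i\in x$ with $\sum_iV_i^*V_i=\one$ and $V_iV_i^*\le e$. Put
\[
\Phi_X(T):=\sum_iV_i^*LTV_i,\quad T\in\BB(\HH).
\]
Then $\Phi_X(X)=\one$, the map $\Phi_X$ is $x'$-bimodular, and it leaves invariant every von Neumann algebra that contains $x$.

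Suppose that $XX'=YY'\ne0$, with $X,Y\in x$ and $X',Y'\in x'$. Applying $\Phi_X$ gives $X'=\Phi_X(Y)Y'$. Applying next the map $\Phi_{Y'}$, built in $x'$, gives $\Phi_{Y'}(X')=\Phi_X(Y)$. This operator lies in $x\land x'$, so it is a scalar, and $X'\propto Y'$. By symmetry $X\propto Y$.

Let $x\land y=0$, and write $A=XX'=YY'$ with $X\in x$, $X'\in x'$, $Y\in y$, $Y'\in y'$. Since $y\subset x'$ and $x\subset y'$, we get $X'=\Phi_X(A)=YB$ with $B:=\Phi_X(Y')\in y'$. Also $B=\Phi_Y(X')\in x'$. Thus $A=(XY)B$ with $B\in(x\lor y)'$, and $A_{x\lor y}\propto XY$.

If $A=XX'$ is unitary, then $(X^*X)(X'^*X')=\one=(XX^*)(X'X'^*)$, so $X^*X$ and $XX^*$ are scalars. If $A$ is a projection, then $A=(X^*X)(X'^*X')$ is the product of the supports of these two commuting positive operators.
\end{proof}

\subsection{Maharam algebras}
A submeasure on a Boolean algebra $\Bo$ is a nondecreasing map $\nu:\Bo\to[0,\infty)$ with $\nu(0)=0$ and $\nu(x\lor y)\le\nu(x)+\nu(y)$. It is
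\begin{itemize}
\item strictly positive if $\nu(x)>0$ for all $x\ne0$;
\item continuous if $\nu(x_n)\to0$ whenever $x_n\downarrow0$;
\item uniformly exhaustive if for every $c>0$ the disjoint families of elements with $\nu\ge c$ have bounded size.
\end{itemize}

\begin{definition}
A Maharam algebra is a complete Boolean algebra with a strictly positive continuous submeasure $\nu$. It is separable if $\nu$ can be chosen so that the metric $d(x,y):=\nu(x\triangle y)$ is separable. A measure algebra is a complete Boolean algebra with a strictly positive measure.
\end{definition}

In a Maharam algebra $\nu(z_n)\to0$ for every disjoint sequence, because $\lor_{k\ge n}z_k\downarrow0$. So disjoint families of non-zero elements are countable, and every join is the join of a countable subfamily. It follows that there is a largest $m\in\Bo$ such that $m=0$ or $\Bo_m$ is a measure algebra. We call $m$ the \emph{measurable part} of $\Bo$. Every measure on $\Bo$ vanishes on $m'$, since it is strictly positive below the complement of its largest null element.

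We quote three theorems.

\begin{theorem}[Todorcevic \cite{To}]\label{thm:To}
A complete Boolean algebra $\Bo$ is a Maharam algebra if it satisfies the following two conditions.
\begin{enumerate}[(i)]
\item\label{To1} $\Bo\setminus\{0\}$ is a countable union of sets none of which contains an infinite disjoint family.
\item\label{To2} For every $z\ne0$ and every sequence $(P_n)$ of countable partitions of $1$, there are finite joins $b_n$ of members of $P_n$ with $z\land\bigwedge_nb_n\ne0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Kalton and Roberts \cite{KR}]\label{thm:KR}
For every uniformly exhaustive submeasure $\lambda$ there is a finitely additive measure $\mu$ such that $\lambda(x_n)\to0$ iff $\mu(x_n)\to0$.
\end{theorem}

\begin{theorem}[Talagrand \cite{Ta}]\label{thm:Ta}
There is a separable Maharam algebra that is not a measure algebra.
\end{theorem}

Talagrand's algebra is separable because it is obtained by completing the countable algebra of clopen subsets of a Cantor set with respect to a submeasure.

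\section{Nets of subspaces over a Maharam algebra}\label{sec:nets}

\begin{center}
\fbox{\parbox{0.9\textwidth}{In this section $(\Bo,\nu)$ is a separable Maharam algebra, $\nu(1)=1$, and $\Ao\subset\Bo$ is a countable $d$-dense subalgebra.}}
\end{center}

\subsection{Nets and stages}

\begin{definition}
A net on a real Hilbert space $E$ is a nondecreasing family $(E_u)_{u\in\Bo}$ of closed subspaces such that $u\mapsto[E_u]$ is continuous from $d$ to the strong operator topology. Its dual is the net $E_u^\sharp:=E_{u'}^\perp$. The net splits at $a\in\Bo$ if
\[
E_u=E_{u\land a}\lor E_{u\land a'},\quad u\in\Bo.
\]
\end{definition}

We do not require $E_0=\{0\}$ or $E_1=E$. The dual of the dual is the original net.

\begin{lemma}\label{lem:joins}
If a net splits at every $a\in\Ao$, then it carries joins of non-empty families to closed linear spans.
\end{lemma}

\begin{proof}
Let $x,y\in\Bo$ and $u:=x\lor y$. Choose $a_k\in\Ao$ with $a_k\to x$, and put $u_k:=u\setminus(x\triangle a_k)$. Then $u_k\land a_k\le x$ and $u_k\land a_k'\le y$, so $E_{u_k}\subset E_x\lor E_y$. Since $u_k\to u$, we get $E_u=E_x\lor E_y$. Countable joins follow by continuity, and arbitrary joins reduce to countable ones.
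\end{proof}

\begin{definition}
A vector $g$ is robust at $u$ for a net $(E_u)$ if there is $\rho>0$ such that $g\in E_v$ whenever $\nu(u\setminus v)<\rho$. It is bounded on a set $W\subset E$ if $\sup_{b\in W}\vert\langle b,g\rangle\vert<\infty$.

A stage on $E$ consists of a net $(E_u)$ and two non-empty sets $W,W^\sharp\subset E$ such that, for every $u\in\Bo$:
\begin{enumerate}[(S1)]
\item\label{S1} the vectors that are robust at $u$ for the net and bounded on $W^\sharp$ are dense in $E_u$;
\item\label{S2} the vectors that are robust at $u$ for the dual net and bounded on $W$ are dense in $E_u^\sharp$.
\end{enumerate}
\end{definition}

The vectors described in each condition form a linear subspace. Exchanging the net with its dual and $W$ with $W^\sharp$ gives another stage, the dual stage. The sets $W$ and $W^\sharp$ will record the vectors used in past repairs of joins and of meets. They are in general unbounded in norm.

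\begin{example}\label{ex:initial}
Take $E:=\LLL^2[0,1]$, $E_u:=\LLL^2[0,\nu(u)]$ and $W:=W^\sharp:=\{0\}$. This is a stage. Indeed, the functions supported in $[0,t]$ with $t<\nu(u)$ are robust at $u$ for the net, and those supported in $[t,1]$ with $t>\nu(u')$ are robust at $u$ for the dual net.
\end{example}

\subsection{Splitting at one element}
To split a vector $g\in E_u$ at $a$, we adjoin a new vector $f$, give $f$ to $u\land a$, and give $f+g$ to $u\land a'$. Robustness lets us do this continuously and for all $u$ at once.

\begin{lemma}\label{lem:step}
Let $((E_u),W,W^\sharp)$ be a stage on $E$, let $a\in\Bo$, and let $\eps\in(0,1/2]$. Then there are a net $(F_u)$ on a Hilbert space $F$ and a stage $((\tilde E_u),\tilde W,\tilde W^\sharp)$ on $E\oplus F$ such that the following hold for every $u\in\Bo$.
\begin{enumerate}[(i)]
\item\label{step1} $\Vert[\tilde E_u]-[E_u\oplus F_u]\Vert\le\eps$.
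\item\label{step2} Every element of $W\cap E_u$ is within $\eps$ of an element of $\tilde W\cap\tilde E_u$. Every element of $W^\sharp\cap E^\sharp_u$ is within $\eps$ of an element of $\tilde W^\sharp\cap\tilde E^\sharp_u$.
\item\label{step3} Every vector in the unit ball of $E_u$ is a limit of sums $b_1+b_2$ with $b_1\in\tilde W\cap\tilde E_{u\land a}$ and $b_2\in\tilde W\cap\tilde E_{u\land a'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Labels.} For $w\in\Ao$ and rational $r>0$, let $G(w,r)$ be the set of those $g$ in the unit ball of $E$ that are bounded on $W^\sharp$ and lie in $E_v$ whenever $\nu(w\setminus v)<2r$. Choose a countable dense subset of each $G(w,r)$, and list all the resulting triples as $(g_j,w_j,r_j)_{j\in\NN}$.

Suppose that $g$ has norm at most one, is bounded on $W^\sharp$, and is robust at $u$ with constant $\rho$. Then $g\in G(w,r)$ as soon as $3r<\rho$ and $d(u,w)\le r/2$. By \ref{S1}, therefore,
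\begin{equation}\label{eq:dense}
\text{the closure of }\{g_j:\nu(w_j\setminus u)\le r_j/2\}\text{ contains the unit ball of }E_u.
\end{equation}
Define continuous nondecreasing functions $\Bo\to[0,1]$ by
\[
\alpha_j(u):=\Bigl(1-\frac{\nu((w_j\land a)\setminus u)}{r_j}\Bigr)_+,\qquad
\beta_j(u):=\Bigl(1-\frac{\nu((w_j\land a')\setminus u)}{r_j}\Bigr)_+.
\]
If $\alpha_j(s)>0$ and $\beta_j(t)>0$, then $\nu(w_j\setminus(s\lor t))<2r_j$ by subadditivity. Hence
\begin{equation}\label{eq:key}
\alpha_j(s)>0\text{ and }\beta_j(t)>0\quad\Longrightarrow\quad g_j\in E_{s\lor t}.
\end{equation}
Finally, choose $\eps_j>0$ with
\begin{equation}\label{eq:eps}
\sum_j\eps_j^2\Bigl(1+\sup_{b\in W^\sharp}\langle b,g_j\rangle^2\Bigr)\le\eps^2.
\end{equation}

\emph{The new net.} Let $F:=\oplus_j\LLL^2[0,1]$, and write $f^{(j)}$ for a function $f$ placed in the $j$-th summand. Put $F_u:=\oplus_j\LLL^2[0,\max(\alpha_j(u),\beta_j(u))]$, which is a net. Let $\tilde E_u$ be the closed linear span of $E_u$ and of the vectors
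\begin{equation}\label{eq:shares}
f^{(j)},\quad f\in\LLL^2[0,\alpha_j(u)],\qquad\text{and}\qquad f^{(j)}+\eps_j\Bigl(\int_0^1 f\Bigr)g_j,\quad f\in\LLL^2[0,\beta_j(u)],
\end{equation}
for $j\in\NN$. This family is nondecreasing in $u$.

Define an operator $K_u$ on $E\oplus F$ by $K_u\vert_E:=0$ and $K_uf^{(j)}:=\eps_j\bigl(\int_0^{\beta_j(u)}f\bigr)g_j$. Then $K_u^2=0$, $\Vert K_u\Vert\le\eps$, and $u\mapsto K_u$ is norm continuous. We claim that
\begin{equation}\label{eq:graph}
\tilde E_u=(\one+K_u)(E_u\oplus F_u).
\end{equation}
If $\alpha_j(u)=0$ or $\beta_j(u)=0$, then the vectors \eqref{eq:shares} with index $j$ are exactly the images under $\one+K_u$ of the $j$-th summand of $F_u$. If both numbers are positive, then $g_j\in E_u$ by \eqref{eq:key}. In that case the two sets of vectors have the same span modulo $E_u$, namely that summand. As $\one+K_u$ is invertible, \eqref{eq:graph} follows.

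Since $(\one+K_u)^{-1}=\one-K_u$, each unit vector of either of the spaces $\tilde E_u$ and $E_u\oplus F_u$ is within $\eps$ of the other space. This gives \ref{step1}. With $\Pi_u:=[E_u\oplus F_u]$ and $T_u:=(\one+K_u)\Pi_u$ we have
\[
[\tilde E_u]=T_u(T_u^*T_u+\one-\Pi_u)^{-1}T_u^*,
\]
and the inverses are uniformly bounded. So $u\mapsto[\tilde E_u]$ is strongly continuous, and $(\tilde E_u)$ is a net.

\emph{Lifting orthogonal vectors.} For $\eta\in E$ and $J\subset\NN$ put
\[
\eta^J:=\eta-\sum_{j\in J}\eps_j\langle g_j,\eta\rangle1^{(j)},
\]
where $1$ is the constant function. We shall use the following fact twice.
\begin{quote}
$(\ast)$ Let $\mathcal S\subset\Bo$, and suppose that $\eta\perp E_{s\lor t}$ for all $s,t\in\mathcal S$. Let $J$ be the set of those $j$ for which $\beta_j(t)>0$ for some $t\in\mathcal S$. Then $\eta^J\perp\tilde E_s$ for all $s\in\mathcal S$.
\end{quote}
Indeed, $\eta^J\perp E_s$. If $\beta_j(s)>0$, then $j\in J$, and $\eta^J$ is orthogonal to the vectors of the second kind in \eqref{eq:shares} by direct computation. If $\alpha_j(s)>0$, then either $j\notin J$, or $\langle g_j,\eta\rangle=0$ by \eqref{eq:key}. In both cases the $j$-th component of $\eta^J$ vanishes, so $\eta^J$ is orthogonal to the vectors of the first kind. This proves $(\ast)$.

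\emph{The new sets.} Let $f_j$ be $2/\eps_j$ times the indicator of $[0,1/2]$, placed in the $j$-th summand. Set
\[
\tilde W:=W\cup\{-f_j,\ f_j+g_j:j\in\NN\},\qquad\tilde W^\sharp:=\{b^J:b\in W^\sharp,\ J\subset\NN\}.
\]
The first half of \ref{step2} is trivial. The second half follows from $(\ast)$ with $\mathcal S=\{u'\}$, because $\Vert b^J-b\Vert\le\eps$ for $b\in W^\sharp$ by \eqref{eq:eps}. If $\nu(w_j\setminus u)\le r_j/2$, then $\alpha_j(u\land a)\ge1/2$ and $\beta_j(u\land a')\ge1/2$. Hence $-f_j\in\tilde E_{u\land a}$ and $f_j+g_j\in\tilde E_{u\land a'}$. Together with \eqref{eq:dense} this proves \ref{step3}.

\emph{Condition \ref{S1}.} A vector $g\in E$ that was robust at $u$ and bounded on $W^\sharp$ remains robust, and is bounded on $\tilde W^\sharp$ because $\langle b^J,g\rangle=\langle b,g\rangle$. A vector \eqref{eq:shares} is robust at $u$ when $f$ is supported in $[0,t]$ with $t<\alpha_j(u)$, respectively $t<\beta_j(u)$. It is bounded on $\tilde W^\sharp$ because $g_j$ is bounded on $W^\sharp$. All these vectors together are total in $\tilde E_u$.

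\emph{Condition \ref{S2}.} Put $v:=u'$. A vector is robust at $u$ for the dual net iff, for some $\rho>0$, it is orthogonal to the subspace indexed by $s$ whenever $\nu(s\setminus v)<\rho$. By \eqref{eq:graph},
\begin{equation}\label{eq:perp}
\tilde E_v^\perp=(\one-K_v^*)(E_v^\perp\oplus F_v^\perp),\qquad\tilde E_v^\perp\cap F=F_v^\perp.
\end{equation}
A vector $h^{(j)}$, with $h$ supported in $[t,1]$ and $t>\max(\alpha_j(v),\beta_j(v))$, is robust at $u$ for the new dual net. It is orthogonal to all but at most two elements of $\tilde W$. Such vectors are total in $F_v^\perp$.

Next let $\eta\in E$ be bounded on $W$ and robust at $u$ for the old dual net, with constant $\rho$. Apply $(\ast)$ to $\mathcal S:=\{s:\nu(s\setminus v)<\rho/2\}$. The resulting $\eta^J$ is robust at $u$ for the new dual net. It is bounded on $\tilde W$, since it agrees with $\eta$ on $W$, while $\vert\langle\eta^J,f_j\rangle\vert\le\Vert\eta\Vert$ and $\vert\langle\eta^J,g_j\rangle\vert\le\Vert\eta\Vert$. Moreover, $\eta^J-(\one-K_v^*)\eta$ belongs to $\tilde E_v^\perp\cap F=F_v^\perp$. These $\eta$ are dense in $E_v^\perp$. By \eqref{eq:perp}, the two kinds of vectors just found are therefore total in $\tilde E_v^\perp$.
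\end{proof}

\subsection{Passage to the limit}

\begin{definition}
A subspace representation of a complete Boolean algebra on a Hilbert space $H$ is an injective map $u\mapsto H_u$ into the closed subspaces of $H$, with $H_0=\{0\}$ and $H_1=H$, which carries arbitrary joins to closed linear spans and arbitrary meets to intersections.
\end{definition}

\begin{proposition}\label{prop:BC}
The algebra $\Bo$ has a subspace representation on a separable real Hilbert space.
\end{proposition}

\begin{proof}
Choose a sequence $(a_n)_{n\ge0}$ in which every element of $\Ao$ occurs at infinitely many even and infinitely many odd places. Put $\delta_n:=2^{-n-3}$. Let the $0$-th stage be that of Example~\ref{ex:initial}. Given the $n$-th stage, on $E^{(n)}$, apply Lemma~\ref{lem:step} with $a=a_n$ and $\eps=\delta_n$. For even $n$ apply it to the stage itself. For odd $n$ apply it to the dual stage, and dualize the result. This gives the next stage, on $E^{(n+1)}=E^{(n)}\oplus F^{(n)}$, and a net $(F^{(n)}_u)$. Assertions \ref{step1} and \ref{step2} are invariant under duality, so they hold at every step.

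On $H:=E^{(0)}\oplus\bigoplus_{n\ge0}F^{(n)}$ let $\Pi^{(n)}_u$ be the projection onto $E^{(n)}_u\oplus\bigoplus_{k\ge n}F^{(k)}_u$. By \ref{step1}, $\Vert\Pi_u^{(n+1)}-\Pi_u^{(n)}\Vert\le\delta_n$. So these projections converge in norm, uniformly in $u$, to projections $[H_u]$. Monotonicity and strong continuity pass to the limit, and $(H_u)$ is a net.

We show that it splits at each $a\in\Ao$. Let $\xi\in H_u$ with $\Vert\xi\Vert\le1$. The vectors $\xi_n:=[E^{(n)}]\Pi_u^{(n)}\xi$ lie in the unit ball of $E_u^{(n)}$ and tend to $\xi$. Take an even $n$ with $a_n=a$. By \ref{step3}, $\xi_n$ is within $\delta_n$ of a sum $b_1+b_2$, where
\[
b_1\in W^{(n+1)}\cap E^{(n+1)}_{u\land a},\qquad b_2\in W^{(n+1)}\cap E^{(n+1)}_{u\land a'}.
\]
Repeated use of \ref{step2} gives $b_1^{(k)}\in W^{(k)}\cap E^{(k)}_{u\land a}$ for $k>n$, with $b_1^{(n+1)}=b_1$ and $\Vert b_1^{(k+1)}-b_1^{(k)}\Vert\le\delta_k$. The limit of this sequence is within $\delta_n$ of $b_1$. It belongs to $H_{u\land a}$, because $\Pi^{(k)}_{u\land a}b_1^{(k)}=b_1^{(k)}$. The same argument applies to $b_2$. Hence $\xi_n$ is within $3\delta_n$ of $H_{u\land a}+H_{u\land a'}$. Letting $n\to\infty$ along such indices proves the splitting.

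Using the odd steps instead, we see that the dual net also splits at each $a\in\Ao$. By Lemma~\ref{lem:joins} both nets preserve non-empty joins. For the dual net this says that $(H_u)$ carries non-empty meets to intersections.

If $u\ne0$, then $\Vert\Pi_u^{(0)}-\Pi_0^{(0)}\Vert=1$, because $\nu(u)>0$. Since $\sum_n\delta_n=1/4$, it follows that $H_u\ne H_0$. Thus $u\mapsto H_u\ominus H_0$ preserves all joins and meets as a map into the subspaces of $H_1\ominus H_0$, and it sends only $0$ to $\{0\}$. It is injective: if $H_u=H_v$, then $H_{u\setminus v}\subset H_v\cap H_{v'}=H_0$, so $u\le v$, and likewise $v\le u$.
\end{proof}

\begin{remark}
If $\Bo$ is not a measure algebra, then by Bade's theorem \cite{Ba} the closed idempotents with range $H_u$ and kernel $H_{u'}$ cannot all be bounded. This is why the vectors $b_1,b_2$ must be allowed to have large norms.
\end{remark}

\section{Characterization of the Boolean algebras of complete factorizations}\label{sec:char}

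\begin{theorem}\label{thm:main}
For a Boolean algebra $\Bo$ the following are equivalent.
\begin{enumerate}[(A)]
\item\label{A} $\Bo$ is isomorphic to a complete factorization of a separable Hilbert space.
\item\label{B} $\Bo$ is a separable Maharam algebra.
\item\label{C} $\Bo$ is complete and has a subspace representation on a separable real Hilbert space.
\item\label{D} $\Bo$ is isomorphic to a complete factorization of a separable Hilbert space, all of whose members other than $0$ and $1$ are injective factors of type $\mathrm{III}_1$.
\end{enumerate}
\end{theorem}

The implication \ref{B} $\Rightarrow$ \ref{C} is Proposition~\ref{prop:BC}, and \ref{D} $\Rightarrow$ \ref{A} is trivial. We prove \ref{A} $\Rightarrow$ \ref{B} in Propositions~\ref{prop:Maharam} and~\ref{prop:separable}, and \ref{C} $\Rightarrow$ \ref{D} in Proposition~\ref{prop:CD}. By \cite{Ha}, the non-trivial factors in \ref{D} are all isomorphic to one another.

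\subsection{The submeasure}
Let $\FFF$ be a complete factorization of a separable $\HH$. As in \cite{Ef}, for a normal functional $\omega$ on $\BB(\HH)$ let $\Vert\omega\Vert_x$ be the norm of its restriction to $x$. This is nondecreasing in $x$. It is continuous along increasing sequences by Kaplansky's density theorem, and along decreasing sequences by weak compactness of the unit ball. Take a sequence $(\omega_k)$ that is dense in the unit ball of $\{\omega:\omega(\one)=0\}$, and put
\[
\varphi(x):=\sum_{k\in\NN}2^{-k}\Vert\omega_k\Vert_x,\quad x\in\FFF.
\]
Then $\varphi$ is nondecreasing, is continuous along monotone sequences, and vanishes only at $0$. It need not be subadditive.

\begin{proposition}\label{prop:Maharam}
$\FFF$ is a Maharam algebra.
\end{proposition}

\begin{proof}
We check the conditions of Theorem~\ref{thm:To}. For a disjoint sequence we have $\varphi(z_n)\le\varphi(\lor_{k\ge n}z_k)\to0$. So the sets $\{\varphi\ge1/n\}$ satisfy \ref{To1}. For \ref{To2}, continuity from below lets us choose the $b_n$ successively so that $\varphi(z\land b_1\land\dots\land b_n)>\varphi(z)/2$. Continuity from above then gives $\varphi(z\land\bigwedge_nb_n)\ge\varphi(z)/2>0$.
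\end{proof}

\begin{proposition}\label{prop:separable}
The Maharam algebra $\FFF$ is separable.
\end{proposition}

\begin{proof}
Fix a strictly positive continuous submeasure $\nu$ on $\FFF$. For $u\in\FFF$ let $c(u)$ be the supremum of those $c>0$ for which $\FFF_u$ contains an uncountable set with mutual distances at least $c$; put $c(u):=0$ if there are none. Then $c(\cdot)$ is nondecreasing, and $c(u)=0$ iff $\FFF_u$ is separable. The latter property is stable under countable joins, so there is a largest element having it. Let $z$ be the complement of that element, and suppose that $z\ne0$. Then $c(u)>0$ whenever $0\ne u\le z$.

We claim that for such $u$ and every $\eps>0$ there is $v\le u$ with
\begin{equation}\label{eq:shrink}
\varphi(v)>\varphi(u)-\eps\quad\text{and}\quad\nu(u\setminus v)\ge c(u)/4.
\end{equation}
Take an uncountable $\mathcal X\subset\FFF_u$ with mutual distances greater than $c(u)/2$. For each $x\in\mathcal X$ fix two sequences of self-adjoint contractions, one generating $x$ and the other generating $u\setminus x$. These pairs of sequences are distinct points of a separable metrizable space, the topology being termwise strong convergence. So there are $x\in\mathcal X$ and $x_n\in\mathcal X\setminus\{x\}$ such that the generators attached to $x_n$ converge to those attached to $x$. After passing to a subsequence, and if necessary to complements in $u$, we may assume that $\nu(x_n\setminus x)\ge c(u)/4$ for all $n$.

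Put $v_n:=x\lor(u\setminus x_n)$, so that $u\setminus v_n=x_n\setminus x$. Every self-adjoint polynomial $h$ in the generators of $x$ and of $u\setminus x$ is the strong limit of a bounded sequence of self-adjoint $h_n\in v_n$. Then $e^{ih_n}\to e^{ih}$ strongly. The operators $e^{ih}$ are strongly dense in the unitary group of $u$, and the convex hull of that group is dense in the unit ball of $u$. Hence $\liminf_n\Vert\omega\Vert_{v_n}\ge\Vert\omega\Vert_u$ for every normal $\omega$. It follows that $\varphi(v_n)\to\varphi(u)$, which proves \eqref{eq:shrink}.

Starting from $u_1:=z$, use \eqref{eq:shrink} with $\eps=2^{-n-1}\varphi(z)$ to pass from $u_n$ to $u_{n+1}\le u_n$. Then $u:=\bigwedge_nu_n$ has $\varphi(u)\ge\varphi(z)/2$, so $u\ne0$. The disjoint elements $u_n\setminus u_{n+1}$ all have submeasure at least $c(u)/4>0$. This contradicts the continuity of $\nu$. Hence $z=0$.
\end{proof}

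\subsection{From subspaces to factors}
Let $\KK$ be a complex Hilbert space. For a closed real subspace $K\subset\KK$, let $K':=\{\zeta:\operatorname{Im}\langle\zeta,K\rangle=0\}$. Let $R(K)$ be the von Neumann algebra on the symmetric Fock space over $\KK$ that is generated by the Weyl operators of the vectors of $K$. Araki's theorem \cite{Ar1} states that $K\mapsto R(K)$ is injective, preserves arbitrary joins and meets, and satisfies $R(K')=R(K)'$.

Call $K$ standard if $K\cap iK=\{0\}$ and $K+iK$ is dense. A standard $K$ has a modular operator $\delta$, and the real-orthogonal projections onto $K$ and $K'$ satisfy \cite{RvD}
\begin{equation}\label{eq:RvD}
[K]-[K']=(\one-\delta)(\one+\delta)^{-1}.
\end{equation}
The vacuum is then cyclic and separating for $R(K)$, and its modular operator is the second quantization of $\delta$ \cite{EO}.

\begin{proposition}\label{prop:CD}
\ref{C} implies \ref{D}.
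\end{proposition}

\begin{proof}
Let $u\mapsto H_u$ be a subspace representation on $H$. We first modify it. Take a dense sequence $(\xi_n)$ in $H$, and let $H^n$ be $H$ with the equivalent inner product $\langle\zeta,\eta\rangle+\langle\zeta,\xi_n\rangle\langle\xi_n,\eta\rangle$. Replace $H$ by $\bigoplus_{k\in\mathbb Z}\bigoplus_nH^n$, and each $H_u$ by the corresponding direct sum. This is again a subspace representation. For $u\ne0,1$ it satisfies
\begin{equation}\label{eq:angle}
\inf\{\Vert\zeta-\zeta'\Vert:\zeta\in H_u,\ \zeta'\in H_{u'},\ \Vert\zeta\Vert=\Vert\zeta'\Vert=1\}=0.
\end{equation}
To see this, pick unit vectors $\zeta,\zeta'$ in the two original subspaces with $\langle\zeta,\zeta'\rangle\ge0$. Their angle in $H^n$ is small when $\xi_n$ is close to a large multiple of $\zeta+\zeta'$.

Now put $\KK:=H\oplus iH$ and
\[
K_u:=H_u\oplus iH_{u'}^\perp,\quad u\in\Bo.
\]
Then $K_u'=K_{u'}$ and $K_0=\{0\}$. Moreover, $u\mapsto K_u$ is injective and preserves all joins and meets. By Araki's theorem, $u\mapsto R(K_u)$ is an isomorphism of $\Bo$ onto a complete factorization. Each $R(K_u)$ is injective: it is the fixed point algebra of the abelian group $K_{u'}$ acting by conjugation with Weyl operators, and an invariant mean gives a conditional expectation onto it.

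It remains to find the type. Fix $u\ne0,1$ and write $K:=K_u$. We have orthogonal decompositions
\[
\KK=(K\cap iK)\oplus(K'\cap iK')\oplus\KK_s,\qquad K=(K\cap iK)\oplus K_s,\qquad K'=(K'\cap iK')\oplus K_s',
\]
where $K_s$ is standard in $\KK_s$. So $R(K)$ is the tensor product of a type I factor and the factor $N:=R(K_s)$. Let $\delta$ be the modular operator of $K_s$. By \eqref{eq:angle} and \eqref{eq:RvD}, $1$ belongs to the spectrum of $\delta$. It is not an eigenvalue, because $K_s\cap K_s'=\{0\}$ and $K_s+K_s'$ is dense. Hence the Arveson spectrum of the modular group $\sigma$ of the vacuum state $\omega$ on $N$ accumulates at $0$.

Because of the sum over $k\in\mathbb Z$, $(N,\omega)$ is an infinite tensor power. Its shift $\theta$ preserves $\omega$, commutes with $\sigma$, and is mixing and asymptotically abelian. We argue as in \cite{St}. For a non-zero projection $e$ fixed by $\sigma$ and a non-zero $T\in N$,
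\[
\omega(\vert e\theta^k(T)e\vert^2)\to\omega(e)\,\omega(T^*T)>0\quad\text{as }k\to\infty.
\]
Taking $T$ in spectral subspaces of $\sigma$ shows that the restriction of $\sigma$ to $eNe$ has the same spectrum as $\sigma$. So this spectrum is the Connes spectrum, which is a closed subgroup of $\mathbb R$ \cite{Co}. It is not discrete, so it is all of $\mathbb R$. Thus $N$, and with it $R(K)$, is of type $\mathrm{III}_1$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
A complete type I factorization of a separable Hilbert space is Fock \cite[Corollary~6.4]{V}. Fock factorizations are indexed by the measure algebras of standard $\sigma$-finite measure spaces, and all of these occur. So requiring type I in \ref{A} replaces ``Maharam algebra'' by ``measure algebra'' in \ref{B}. By Theorem~\ref{thm:Ta} the two classes are different.
\end{remark}

\section{Factorizable operators are carried by the measurable part}\label{sec:black}

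\begin{center}
\fbox{\parbox{0.9\textwidth}{In this section $\FFF$ is a complete factorization of a separable $\HH$, and $m\in\FFF$ is the measurable part of the Maharam algebra $\FFF$.}}
\end{center}

\begin{theorem}\label{thm:black}
Every factorizable operator of $\FFF$ belongs to the factor $m$. In particular, if $\FFF$ is classical, then it is a measure algebra.
\end{theorem}

We reduce to projections and unitaries, and treat the two cases together. For a factorizable projection $P$, let $\ve_x$ be the projection $P_x$ of Lemma~\ref{lem:components}. For a factorizable unitary $U$, choose the $U_x$ unitary and let $\ve_x:=U_x\otimes\overline{U_x}$, acting on $\HH\otimes\overline\HH$. This does not depend on the phase of $U_x$. In both cases Lemma~\ref{lem:components} gives
\begin{equation}\label{eq:mult}
\ve_0=\one,\qquad\ve_{x\lor y}=\ve_x\ve_y=\ve_y\ve_x\quad\text{if }x\land y=0.
\end{equation}
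Hence the $\ve_x$ are commuting normal contractions.

\begin{lemma}\label{lem:continuity}
If $y_n\downarrow0$, then $\ve_{y_n}\to\one$ strongly. Consequently $\ve_{z_n}\to\one$ strongly for every disjoint sequence $(z_n)$.
\end{lemma}

\begin{proof}
For a projection, the $P_{y_n}$ increase by \eqref{eq:mult}. Their limit is a non-zero projection in $\bigwedge_ny_n=\mathbb C\one$, so it is $\one$.

For a unitary, put $x_0:=y_1'$ and $x_n:=y_n\setminus y_{n+1}$ for $n\in\NN$. For $J\subset\NN$ let $U(J):=U_{\lor_{n\in J}x_n}$. If $T\in x_n$, then $U(J)TU(J)^*$ equals $UTU^*$ for $n\in J$, and equals $T$ otherwise. So $J\mapsto U(J)TU(J)^*$ is locally constant on the Cantor space $2^\NN$ for every $T$ in the $*$-algebra generated by $x_0,x_1,\ldots$. This algebra is strongly dense in $\BB(\HH)$.

Fix a unit vector $\xi$. By Kaplansky's theorem and separability, $\vert\xi\rangle\langle\xi\vert$ is the strong limit of a sequence from that algebra. Thus the matrix entries of $J\mapsto\vert U(J)\xi\rangle\langle U(J)\xi\vert$, in a fixed orthonormal basis, are of Baire class one. They have a common point of continuity $J_0$. Weak convergence of rank one projections to a rank one projection is norm convergence, so the map is norm continuous at $J_0$. Both $J_0\cup[n,\infty)$ and $J_0\setminus[n,\infty)$ tend to $J_0$, and
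\[
U(J_0\cup[n,\infty))\propto U(J_0\setminus[n,\infty))\,U_{y_n}.
\]
Therefore $\vert\langle\xi,U_{y_n}\xi\rangle\vert\to1$, that is, $\ve_{y_n}(\xi\otimes\overline\xi)\to\xi\otimes\overline\xi$. The vectors $\xi\otimes\overline\xi$ are total, so $\ve_{y_n}\to\one$.

For the last assertion take $y_n:=\lor_{k\ge n}z_k$ and use
$\one-\ve_{z_n}=(\one-\ve_{y_n})-\ve_{z_n}(\one-\ve_{y_{n+1}})$.
\end{proof}

\begin{lemma}\label{lem:uniform}
For every unit vector $\Xi$ of the space on which the $\ve_x$ act,
\[
\lambda(x):=\sup_{y\le x}\Vert(\one-\ve_y)\Xi\Vert,\quad x\in\FFF,
\]
is a continuous and uniformly exhaustive submeasure.
\end{lemma}

\begin{proof}
Subadditivity follows from \eqref{eq:mult}. Suppose that $y_n\downarrow0$ and $\lambda(y_n)>c>0$ for all $n$. Given $n$, choose $w\le y_n$ with $\Vert(\one-\ve_w)\Xi\Vert>c$. By Lemma~\ref{lem:continuity} applied to $(w\land y_k)_k$, the same inequality holds for $w\setminus y_k$ when $k$ is large. Repeating this below $y_k$ produces a disjoint sequence that contradicts Lemma~\ref{lem:continuity}. So $\lambda$ is continuous.

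By the spectral theorem we may regard the $\ve_x$, in the state given by $\Xi$, as random variables with values in the closed unit disc. Only countably many of them will be used. Suppose that $\lambda$ is not uniformly exhaustive. Then for some $c>0$ there are arbitrarily large finite disjoint families of elements $x$ with $\mathbb E\vert1-\ve_x\vert^2\ge c$.

Put $p_n:=2^{-n-1}$ for $n\in\NN$. We choose such families $\mathcal X_n$ inductively. Let $\mathcal B_n$ be the set of atoms of the Boolean algebra generated by $\mathcal X_1,\ldots,\mathcal X_{n-1}$, and let $M_n:=\vert\mathcal B_n\vert$. Take $\mathcal X_n$ of a size $N_n$ so large that
\begin{equation}\label{eq:Nn}
\exp\Bigl(-\frac{p_n(1-p_n)\,cN_n}{4M_n^2}\Bigr)\le\frac12.
\end{equation}
The sum $\sum_{x\in\mathcal X_n}\vert1-\ve_x\vert^2$ is at most $4N_n$ and has mean at least $cN_n$. So it is at least $cN_n/2$ on an event $\Omega_n$ of probability at least $c/8$. By \eqref{eq:mult}, $\vert1-\ve_x\vert^2\le M_n\sum_{b\in\mathcal B_n}\vert1-\ve_{x\land b}\vert^2$. Hence on $\Omega_n$ there is a random atom $b_n\in\mathcal B_n$ with
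\begin{equation}\label{eq:heavy}
\sum_{x\in\mathcal X_n}\vert1-\ve_{x\land b_n}\vert^2\ge\frac{cN_n}{2M_n^2}.
\end{equation}

Independently of the $\ve_x$ and of each other, select each pair $(x,b)\in\mathcal X_n\times\mathcal B_n$ with probability $p_n$. Let $X_n$ be the join of the elements $x\land b$ over the selected pairs. Put
\[
Y_n:=(X_1\lor\dots\lor X_{n-1})',\qquad Z_n:=X_n\land Y_n.
\]
An atom of $\mathcal B_n$ meets at most one of the pieces $x\land b$ of each earlier step. It therefore lies below $Y_n$ with probability at least $1-\sum_kp_k=1/2$. Averaging over the selections of step $n$ alone turns $\ve_{Z_n}$ into
\[
\prod_{b\in\mathcal B_n,\ b\le Y_n}\ \prod_{x\in\mathcal X_n}(1-p_n+p_n\ve_{x\land b}).
\]
For $\vert\zeta\vert\le1$ we have $\vert1-p+p\zeta\vert^2\le1-p(1-p)\vert1-\zeta\vert^2$. So the product always has modulus at most $1$. By \eqref{eq:Nn} and \eqref{eq:heavy}, it has modulus at most $1/2$ on $\Omega_n\cap\{b_n\le Y_n\}$, an event of probability at least $c/16$. It follows that the average of $\operatorname{Re}\langle\Xi,\ve_{Z_n}\Xi\rangle$ over all the selections is at most $1-c/32$, for every $n$.

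But the $Z_n$ are disjoint for every outcome of the selections. By Lemma~\ref{lem:continuity} and bounded convergence, this average tends to $1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:black}]
Put $z:=m'$. By Lemma~\ref{lem:uniform} and Theorem~\ref{thm:KR}, $\lambda$ is equivalent to a finitely additive measure. That measure is countably additive because $\lambda$ is continuous, so it vanishes on $z$. Hence $\lambda(z)=0$. As $\Xi$ was arbitrary, $\ve_z=\one$. A factorizable operator $C\in z$ satisfies $C_z\propto C$. We conclude that a factorizable projection in $z$ equals $\one$, and that a factorizable unitary in $z$ is a scalar.

Now let $A$ be factorizable. By Lemma~\ref{lem:components}, the operator $B:=A_z\in z$ is factorizable too. If $B=XX'$, with polar decompositions $X=V\vert X\vert$ and $X'=V'\vert X'\vert$, then $B=(VV')(\vert X\vert\vert X'\vert)$ is the polar decomposition of $B$. So the left and right supports of $B$ are factorizable projections in $z$, and both equal $\one$. Therefore the polar part of $B$ and the operators $\vert B\vert^{it}=\vert X\vert^{it}\vert X'\vert^{it}$, $t\in\mathbb R$, are factorizable unitaries in $z$. They are all scalars, and hence so is $B$. Thus $A\propto A_m\in m$.
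\end{proof}

\begin{corollary}\label{cor:black}
There is a complete atomless factorization of a separable Hilbert space which is black, carries no non-zero measure, and all of whose members other than $0$ and $1$ are injective factors of type $\mathrm{III}_1$.
\end{corollary}

\begin{proof}
Take the algebra of Theorem~\ref{thm:Ta}, and restrict it to the complement of its measurable part. The result is a separable Maharam algebra with measurable part $0$. It carries no non-zero measure, and in particular it has no atoms. Realize it as in Theorem~\ref{thm:main}\ref{D}, and apply Theorem~\ref{thm:black}.
\end{proof}

The blackness in Corollary~\ref{cor:black} is forced by the Boolean algebra alone: every complete factorization isomorphic to it as a Boolean algebra is black. Our results do not decide whether blackness can also occur over a measure algebra.

\begin{question}
Is there a black complete factorization whose Boolean algebra is the measure algebra of Lebesgue measure?
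\end{question}

\begin{thebibliography}{99}
\bibitem{Ar1} H. Araki, A lattice of von Neumann algebras associated with the quantum theory of a free Bose field, \emph{J. Math. Phys.} 4 (1963), 1343--1362.
\bibitem{Ar2} H. Araki, Type of von Neumann algebra associated with free field, \emph{Progr. Theoret. Phys.} 32 (1964), 956--965.
\bibitem{AW} H. Araki and E. J. Woods, Complete Boolean algebras of type I factors, \emph{Publ. Res. Inst. Math. Sci. Ser. A} 2 (1966), 157--242.
\bibitem{ALL} S. Argyros, M. Lambrou and W. E. Longstaff, Atomic Boolean subspace lattices and applications to the theory of bases, \emph{Mem. Amer. Math. Soc.} 91 (1991), no.~445.
\bibitem{Ba} W. G. Bade, On Boolean algebras of projections and algebras of operators, \emph{Trans. Amer. Math. Soc.} 80 (1955), 345--360.
\bibitem{BL} J. Benaloh and J. Leichter, Generalized secret sharing and monotone functions, in \emph{Advances in Cryptology, CRYPTO '88}, Lecture Notes in Comput. Sci. 403, Springer, 1990, 27--35.
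\bibitem{Co} A. Connes, Une classification des facteurs de type III, \emph{Ann. Sci. \'Ecole Norm. Sup.} 6 (1973), 133--252.
\bibitem{EO} J.-P. Eckmann and K. Osterwalder, An application of Tomita's theory of modular Hilbert algebras: duality for free Bose fields, \emph{J. Funct. Anal.} 13 (1973), 1--12.
\bibitem{Ef} E. G. Effros, The Borel space of von Neumann algebras on a separable Hilbert space, \emph{Pacific J. Math.} 15 (1965), 1153--1164.
\bibitem{Fe} J. Feldman, Decomposable processes and continuous products of probability spaces, \emph{J. Funct. Anal.} 8 (1971), 1--51.
\bibitem{Fl} R. Floricel, Factorizing random sets and type III Arveson systems, arXiv:2603.07838 (2026).
\bibitem{Ha} U. Haagerup, Connes' bicentralizer problem and uniqueness of the injective factor of type $\mathrm{III}_1$, \emph{Acta Math.} 158 (1987), 95--148.
\bibitem{IS} M. Izumi and R. Srinivasan, Generalized CCR flows, \emph{Comm. Math. Phys.} 281 (2008), 529--571.
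\bibitem{KPR} N. J. Kalton, N. T. Peck and J. W. Roberts, $L_0$-valued vector measures are bounded, \emph{Proc. Amer. Math. Soc.} 85 (1982), 575--582.
\bibitem{KR} N. J. Kalton and J. W. Roberts, Uniformly exhaustive submeasures and nearly additive set functions, \emph{Trans. Amer. Math. Soc.} 278 (1983), 803--816.
\bibitem{Ma} D. Maharam, An algebraic characterization of measure algebras, \emph{Ann. of Math.} 48 (1947), 154--167.
\bibitem{MvN} F. J. Murray and J. von Neumann, On rings of operators, \emph{Ann. of Math.} 37 (1936), 116--229.
\bibitem{Po} R. T. Powers, A non-spatial continuous semigroup of $*$-endomorphisms of $B(H)$, \emph{Publ. Res. Inst. Math. Sci.} 23 (1987), 1053--1069.
\bibitem{RvD} M. A. Rieffel and A. Van Daele, A bounded operator approach to Tomita--Takesaki theory, \emph{Pacific J. Math.} 69 (1977), 187--221.
\bibitem{St} E. St{\o}rmer, Spectra of states, and asymptotically abelian $C^*$-algebras, \emph{Comm. Math. Phys.} 28 (1972), 279--294.
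\bibitem{Ta} M. Talagrand, Maharam's problem, \emph{Ann. of Math.} 168 (2008), 981--1009.
\bibitem{To} S. Todorcevic, A problem of von Neumann and Maharam about algebras supporting continuous submeasures, \emph{Fund. Math.} 183 (2004), 169--183.
\bibitem{Ts} B. Tsirelson, Noise as a Boolean algebra of $\sigma$-fields, \emph{Ann. Probab.} 42 (2014), 311--353.
\bibitem{TV} B. Tsirelson and A. Vershik, Examples of nonlinear continuous tensor products of measure spaces and non-Fock factorizations, \emph{Rev. Math. Phys.} 10 (1998), 81--145.
\bibitem{V} M. Vidmar, Fock structure of complete Boolean algebras of type I factors and of unital factorizations, arXiv preprint (2023).
\end{thebibliography}
\end{document}
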